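\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\fpot}{f_{\rm pot}}
\newcommand{\QEDA}{\hfill\ensuremath{\blacksquare}}

\title{The Mutual Information of Tensor Estimation\\ from Two Tangent Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the formulas of Barbier, Macris and Miolane for the mutual information of rank-one non-symmetric matrix and tensor estimation. When Gaussian side channels are added to the model, the expected log-partition function is jointly convex in the signal-to-noise ratios. Its tangent plane at a decoupled model gives one bound, with no error term. Its tangent plane near the original model gives the other. The proof needs neither an interpolation path nor the theory of Hamilton--Jacobi equations. It treats all orders at once and gives the rate $n^{-1/5}$.
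\end{abstract}

\section{Introduction}

Recovering a low-rank tensor from noisy entries is a basic task in statistics and signal processing \cite{KB}. In its simplest Bayesian version, a product $X_1\otimes\cdots\otimes X_p$ of independent random vectors is observed in Gaussian noise. The mutual information between the vectors and the data locates the phase transitions of the problem, and statistical physics predicts a low-dimensional variational formula for its limit \cite{LKZ}. Miolane \cite{Mio} proved this formula for $p=2$. Barbier, Macris and Miolane \cite{BMM} gave another proof for $p=2$, proved the case $p=3$, and indicated a recursion for higher orders.

In this note we prove the formula for every $p\ge2$, under the hypotheses of \cite{BMM}. We add one Gaussian side channel for each factor. The expected log-partition function $F$ then depends on $p+1$ signal-to-noise ratios, and it is known to be convex. We use the resulting inequality
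\begin{equation}\label{tangent}
F(t')\ge F(t)+(t'-t)\cdot\nabla F(t)
\end{equation}
in both directions. First $t$ is a decoupled model, where everything is explicit, and $t'$ is the original model. This gives one bound in a line. Then the two models exchange roles. This gives the other bound, once the overlaps are known to concentrate at a single point near the original model. The main step in that concentration is one more use of \eqref{tangent}, with the posterior in place of the prior.

We now compare with earlier proofs. The proof in \cite{Mio} uses the cavity method. The one in \cite{BMM} uses adaptive interpolation \cite{BM}: the path solves a differential equation, and its flow must be controlled so that the overlaps concentrate along it. Reeves \cite{Ree} extended this method to general models of order two, with rate $n^{-1/5}$. El Alaoui and Krzakala \cite{EK} found a short proof for symmetric models of even order. It depends on the sign of a remainder term, which is not available here. A further approach, through Hamilton--Jacobi equations, was introduced by Mourrat \cite{Mou} and applied to non-symmetric models in \cite{Chen,CX}.

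The closest work is that of Chen, Mourrat and Xia \cite{CMX}; see also the book \cite{DM} and the extensions in \cite{RR}. It covers finite-rank models much more general than ours, and the idea of identifying the limit through joint convexity comes from there. They show that any limit of $F$ is a convex function solving a Hamilton--Jacobi equation almost everywhere. They then prove that such a function is a viscosity solution, and identify it by a comparison principle and the Hopf formula. Our contribution is to replace these steps by two applications of \eqref{tangent} at finite $n$. To our knowledge this shortcut has not been recorded.

The ingredients are not new. The first derivative of $F$ is the I-MMSE relation \cite{GSV}, and its Hessian and convexity go back to \cite{Lam,PP}. Writing a solution as an envelope of planes is Hopf's idea \cite{Hopf}. Obtaining overlap concentration from a small side channel and the concentration of the free energy is standard \cite{KM,BM}, and our version is an elementary relative of the variance inequality that Reeves \cite{Ree} derived by It\^o calculus. We prove everything we use, apart from Gaussian integration by parts and the Poincar\'e and Efron--Stein inequalities.

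\section{Setting and results}

\subsection{Non-symmetric tensor estimation}

Fix $p\ge2$, $\lambda>0$ and $\alpha_1,\dots,\alpha_p>0$. Let $P_1,\dots,P_p$ be probability measures on $\R$ with bounded support and second moments $\rho_1,\dots,\rho_p$. Let $X_a\in\R^{n_a}$, $n_a=\alpha_an$, be independent vectors, the entries of $X_a$ being i.i.d.\ with law $P_a$. We observe
\begin{equation}\label{model}
\sqrt\lambda\,S_0+Z,\qquad S_0=n^{-\frac{p-1}2}X_1\otimes\cdots\otimes X_p,
\end{equation}
where $Z$ is an independent tensor of i.i.d.\ standard Gaussians.

Write $P$ for the law of $X=(X_1,\dots,X_p)$, and $s_0$ for the tensor built in the same way from $x=(x_1,\dots,x_p)$. Dot products are entrywise, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ is the Frobenius norm. The average \emph{free energy} is
\[
f_n=-\frac1n\EE\ln\int dP(x)\,e^{\lambda s_0\cdot S_0+\sqrt\lambda s_0\cdot Z-\frac\lambda2|s_0|^2}.
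\]
The integral is the density of the observation with respect to pure noise. Hence
\[
\frac1nI(X;\sqrt\lambda S_0+Z)=f_n+\frac\lambda2\prod_{a=1}^p\alpha_a\rho_a .
\]
Throughout, $C$ is a constant that may change from line to line. It depends only on $p$, $\lambda$ and upper bounds for the $\alpha_a$ and the supports.

\subsection{Variational formulas for the mutual information}

For independent scalars $\xi\sim P_a$ and $z\sim\mathcal N(0,1)$, and $r\ge0$, set
\[
\psi_a(r)=\EE\ln\int dP_a(x)\,e^{rx\xi+\sqrt r xz-rx^2/2}.
\]
Lemma~\ref{convex} below shows that $\psi_a$ is convex and differentiable, with $\psi_a(0)=0$ and $0\le2\psi_a'\le\rho_a$. For $m\in\R_+^p$ let
\[
H(m)=\prod_{a=1}^p\alpha_am_a,\qquad r_a(m)=\lambda\prod_{b\ne a}\alpha_bm_b .
\]
The \emph{potential} and its set of critical points are
\begin{align*}
\fpot(m)&=\frac{p-1}2\lambda H(m)-\sum_{a=1}^p\alpha_a\psi_a(r_a(m)),\\
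\Gamma&=\{m\in\R_+^p: m_a=2\psi_a'(r_a(m))\text{ for all }a\}.
\end{align*}

\begin{theorem}[Free energy of tensor estimation]\label{main}
The set $\Gamma$ is not empty, and for every $n$,
\begin{equation}\label{bounds}
\inf_\Gamma\fpot-Cn^{-1/5}\le f_n\le\inf_\Gamma\fpot .
\end{equation}
In particular $f_n\to\inf_\Gamma\fpot$. For $p=2$ we also have
\begin{equation}\label{infsup}
\inf_\Gamma\fpot=\inf_{m_1\in[0,\rho_1]}\ \sup_{m_2\in[0,\rho_2]}\fpot(m_1,m_2).
\end{equation}
\end{theorem}

The cases $p=2$ and $p=3$ contain the two theorems of \cite{BMM}, where the factors are called $U,V,W$ and $-\psi_a$ is written $\widetilde f_a$. The upper bound in \eqref{bounds} is an analogue of the finite-size bound for symmetric matrices in \cite{KXZ}.

The proof produces the limit in a third form. Define
\begin{align*}
\psi_a^*(u)&=\sup_{r\ge0}\{ru/2-\psi_a(r)\}\in[0,\infty],\\
\Phi(m)&=\frac\lambda2H(m)-\sum_{a=1}^p\alpha_a\psi_a^*(m_a),
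\end{align*}
for $m$ in $K=\prod_a[0,\rho_a]$. Lemma~\ref{forms} in the appendix shows, by elementary convex analysis, that $\Gamma\ne\emptyset$, that \eqref{infsup} holds, and that
\begin{equation}\label{hopf}
\inf_\Gamma\fpot=-\max_K\Phi .
\end{equation}

\begin{remark}
The limit is the same if we only assume $n_a/n\to\alpha_a$. Indeed, \eqref{bounds} applies with $n_a/n$ in place of $\alpha_a$, and $\max_K\Phi$ is continuous in $\alpha\in(0,\infty)^p$. To see the continuity, note that $\Phi(0)=0$, so only points with $\alpha_a\psi_a^*(m_a)\le C$ for all $a$ matter. At these points $\Phi$ is locally Lipschitz in $\alpha$, uniformly in $m$.
\end{remark}

\section{Proofs}

We state two lemmas, deduce \eqref{bounds} from them, and then prove the lemmas.

\subsection{The enriched model}

Let $S_0,\dots,S_k$ be bounded random vectors with an arbitrary joint law $\mu$. For $t\in\R_+^{k+1}$ consider the observations
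\[
Y_a=t_aS_a+\sqrt{t_a}\,Z_a,\qquad 0\le a\le k,
\]
with independent standard Gaussian noises $Z_a$. Set
\begin{equation}\label{L}
L(t,y)=\int d\mu(s)\exp\sum_{a=0}^k\Big(s_a\cdot y_a-\frac{t_a}2|s_a|^2\Big).
\end{equation}
The \emph{Gibbs bracket} $\langle-\rangle$ is the average under the probability measure obtained by normalizing the integrand. By Bayes' rule, at $y=Y$ this measure is the posterior law of $S$. Let
\[
\Psi(t)=\EE\ln L(t,Y),\qquad
\Sigma_{ab}=\langle s_as_b^{\mathsf T}\rangle-\langle s_a\rangle\langle s_b\rangle^{\mathsf T}.
\]

\begin{lemma}[Joint convexity]\label{convex}
The function $\Psi$ is $C^2$ on $\R_+^{k+1}$, with one-sided derivatives on the boundary, and
\begin{equation}\label{derivs}
\partial_a\Psi=\tfrac12\EE|\langle s_a\rangle|^2,\qquad
\partial_a\partial_b\Psi=\tfrac12\EE\|\Sigma_{ab}\|^2 .
\end{equation}
Its Hessian is positive semidefinite, so $\Psi$ is convex.
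\end{lemma}

We apply this with $k=p$, with $S_0$ as in \eqref{model}, and with $S_a=X_a$ for $1\le a\le p$. Put $F=\Psi/n$. Then \eqref{tangent} holds for all $t,t'\in\R_+^{p+1}$. By \eqref{derivs}, $F$ and each $\partial_aF$ are non-decreasing in every coordinate. Writing $t=(t_0,r)$ with $r\in\R_+^p$, we have
\begin{equation}\label{ends}
F(\lambda,0)=-f_n,\qquad F(0,r)=\sum_{a=1}^p\alpha_a\psi_a(r_a).
\end{equation}

\subsection{Overlap concentration}

For two independent samples $x,x'$ from the posterior, define the \emph{overlaps} $Q_a=x_a\cdot x_a'/n$, $1\le a\le p$. They satisfy $|Q_a|\le C$ and $s_0\cdot s_0'=nQ_1\cdots Q_p$. So \eqref{derivs} gives
\begin{equation}\label{grad}
\begin{aligned}
2\partial_0F&=\EE\langle Q_1\cdots Q_p\rangle,\\
2\partial_aF&=\EE\langle Q_a\rangle\in[0,\alpha_a\rho_a],\qquad 1\le a\le p,
\end{aligned}
\end{equation}
where the last bound is Jensen's inequality. Let $t_h=(\lambda,h,\dots,h)$, $q_a(h)=2\partial_aF(t_h)$ and $\epsilon=n^{-1/5}$.

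\begin{lemma}[Overlap concentration]\label{overlap}
There is an $h\in[0,\epsilon]$ such that, at $t=t_h$ and for all $1\le a\le p$,
\[
\EE\big\langle(Q_a-q_a(h))^2\big\rangle\le C\epsilon .
\]
\end{lemma}

\subsection{Matching bounds: Proof of Theorem~\ref{main}}

$\bullet$ \emph{Upper bound on $f_n$.} Let $m\in\Gamma$ and $r_a=r_a(m)$. At $t=(0,r)$ the tensor is not observed, so the $p$ inference problems are independent. By \eqref{ends} and \eqref{grad}, at this point
\[
2\partial_aF=2\alpha_a\psi_a'(r_a)=\alpha_am_a,\quad
2\partial_0F=\prod_a\EE\langle Q_a\rangle=H(m).
\]
Since $\alpha_am_ar_a=\lambda H(m)$, inequality \eqref{tangent} with $t'=(\lambda,0)$ reads
\[
-f_n\ge\sum_a\alpha_a\psi_a(r_a)+\frac\lambda2H(m)-\frac{p\lambda}2H(m)=-\fpot(m).
\]

$\bullet$ \emph{Lower bound on $f_n$.} Take $h$ from Lemma~\ref{overlap}, and define $m\in K$ by $\alpha_am_a=q_a(h)$. Expand $Q_1\cdots Q_p$ in the centered variables $Q_a-q_a(h)$. The linear terms have mean zero. Every higher term contains two centered factors, and its other factors are bounded. By Lemma~\ref{overlap} and Cauchy--Schwarz,
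\[
2\partial_0F(t_h)=\EE\langle Q_1\cdots Q_p\rangle\le H(m)+C\epsilon .
\]
Now apply \eqref{tangent} with $t=t_h$ and $t'=(0,r)$, for any $r\in\R_+^p$:
\begin{align*}
-f_n&\le F(t_h)\\
&\le F(0,r)+\lambda\,\partial_0F(t_h)-\sum_a(r_a-h)\,\partial_aF(t_h)\\
&\le\frac\lambda2H(m)-\sum_a\alpha_a\Big(\frac{r_am_a}2-\psi_a(r_a)\Big)+C\epsilon .
\end{align*}
The point $m$ and the constant $C$ do not depend on $r$. Optimizing over $r$ gives $-f_n\le\Phi(m)+C\epsilon$. By \eqref{hopf}, this is the lower bound in \eqref{bounds}. \QEDA

\subsection{Proof of Lemma~\ref{convex}}

Let $\nabla_a$ and $\Delta_a$ act on the variable $y_a$. Let $G(t,y)$ be a smooth function whose derivatives of positive order are bounded. For $t_a>0$, Gaussian integration by parts gives
\[
\partial_a\EE G(t,Y)=\EE\big[\partial_{t_a}G+\tfrac12\Delta_aG+S_a\cdot\nabla_aG\big].
\]
Conditioning on $Y$ replaces $S_a$ by $\langle s_a\rangle$. Thus
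\begin{equation}\label{gen}
\partial_a\EE G=\EE\,\mathcal A_aG,\quad
\mathcal A_a=\partial_{t_a}+\tfrac12\Delta_a+\langle s_a\rangle\cdot\nabla_a .
\end{equation}
Both $\EE G$ and $\EE\mathcal A_aG$ are continuous in $t$, so \eqref{gen} extends to $t_a=0$. As $S$ is bounded, we may take $G=\ln L$, or $G=\langle g\rangle^2$ for a bounded function $g(s)$.

The operator $\partial_{t_a}+\frac12\Delta_a$ annihilates the integrand in \eqref{L}. Hence it annihilates $L$ and $L\langle g\rangle$. Since $\nabla_aL=L\langle s_a\rangle$, the product rule gives $L\mathcal A_aG=(\partial_{t_a}+\frac12\Delta_a)(LG)$, and therefore $\mathcal A_a\langle g\rangle=0$. By the chain rule,
\begin{align*}
\mathcal A_a\ln L&=-\tfrac12|\langle s_a\rangle|^2+|\langle s_a\rangle|^2=\tfrac12|\langle s_a\rangle|^2,\\
\mathcal A_a\langle g\rangle^2&=|\nabla_a\langle g\rangle|^2=|\langle gs_a\rangle-\langle g\rangle\langle s_a\rangle|^2 .
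\end{align*}
The first line gives the first formula in \eqref{derivs}. Summing the second line over the coordinates $g$ of $s_b$ gives the other.

Finally, let $s,s'$ be independent posterior samples and put $T_a=(s_a-\langle s_a\rangle)\cdot(s_a'-\langle s_a\rangle)$. Then $\|\Sigma_{ab}\|^2=\langle T_aT_b\rangle$, so for every $c\in\R^{k+1}$,
\[
\sum_{a,b}c_ac_b\,\partial_a\partial_b\Psi=\tfrac12\EE\Big\langle\Big(\sum_ac_aT_a\Big)^2\Big\rangle\ge0 .
\]
This proves the lemma. \QEDA

\subsection{Proof of Lemma~\ref{overlap}}

\subsubsection{Concentration of the free energy}
We use two classical facts \cite[Ch.~3]{BLM}. By the Gaussian Poincar\'e inequality, $\Var g(Z)\le\EE|\nabla g(Z)|^2$ for smooth $g$ and a standard Gaussian vector $Z$. By the Efron--Stein inequality, a function of $N$ independent variables has variance at most $Nc^2$ if changing any one variable changes it by at most $c$. They imply
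\begin{equation}\label{var}
\Var\ln L(t,Y)\le Cn,\qquad t\in[0,\lambda]\times[0,2]^p .
\end{equation}
Indeed, for fixed $X$, the gradient of $\ln L$ in the noise has squared norm $\sum_{a=0}^pt_a|\langle s_a\rangle|^2\le Cn$. This bounds $\EE\Var(\ln L\mid X)$. Next, $X$ enters the exponent in \eqref{L} only through
\[
t_0\,n^{1-p}\prod_{a=1}^p(x_a\cdot X_a)+\sum_{a=1}^pt_a\,x_a\cdot X_a .
\]
Changing one entry of $X$ changes this by at most $C$, uniformly in $x$. Hence $\Var\EE[\ln L\mid X]\le Cn$, and \eqref{var} follows.

\subsubsection{Choice of $h$}
Let $\delta=\epsilon^2$. Each $q_a$ is non-decreasing with values in $[0,\alpha_a\rho_a]$, so
\[
\int_0^\epsilon\sum_{a=1}^p\big[\delta q_a'(h)+q_a(h+\delta)-q_a(h)\big]\,dh\le C\delta .
\]
We can therefore fix $h\in[0,\epsilon]$ such that, for all $a$,
\begin{equation}\label{goodh}
q_a'(h)\le C/\epsilon,\qquad q_a(h+\delta)-q_a(h)\le C\epsilon .
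\end{equation}
From now on $t=t_h$ and $a$ is fixed. Put $R=\langle Q_a\rangle=|\langle x_a\rangle|^2/n$, so that $\EE R=q_a(h)$ and
\[
\EE\langle(Q_a-q_a(h))^2\rangle=\EE\big[\langle Q_a^2\rangle-R^2\big]+\Var R .
\]
We bound the two terms in turn.

\subsubsection{Thermal fluctuations}
By the triangle inequality,
\[
\langle Q_a^2\rangle^{1/2}=\frac1n\|\langle x_ax_a^{\mathsf T}\rangle\|\le R+\frac1n\|\Sigma_{aa}\| .
\]
Both terms on the right are at most $C$, so $\langle Q_a^2\rangle-R^2\le C\|\Sigma_{aa}\|/n$. By \eqref{derivs}, $\EE\|\Sigma_{aa}\|^2\le nq_a'(h)$. With \eqref{goodh} and $n=\epsilon^{-5}$ we get
\[
\EE\big[\langle Q_a^2\rangle-R^2\big]\le C\sqrt{q_a'(h)/n}\le C\epsilon^2 .
\]

\subsubsection{Fluctuations of $R$}
Make one more observation $Y'=\delta X_a+\sqrt\delta Z'$, with fresh noise $Z'$. Write $L=L(t,Y)$ and
\[
L^+=L\,\big\langle e^{x_a\cdot Y'-\delta|x_a|^2/2}\big\rangle,\quad
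D=\frac2{n\delta}\,\EE\Big[\ln\frac{L^+}L\,\Big|\,Y\Big].
\]
Given $Y$, the vector $X_a$ has its posterior law. So $n\delta D/2$ is the value at $\delta$ of the function $\Psi$ of Lemma~\ref{convex}, for a single signal with that law. This convex function vanishes at $0$ and has slope $|\langle x_a\rangle|^2/2$ there. Hence
\[
0\le R\le D .
\]
On the other hand, $L^+$ is \eqref{L} evaluated with $t_a+\delta$ in place of $t_a$ and $Y_a+Y'$ in place of $Y_a$. It is thus the partition function of the enriched model at $t+\delta e_a$, where $e_a$ is the $a$-th coordinate vector. By the monotonicity of $\partial_aF$,
\[
\EE D=\frac2\delta\big[F(t+\delta e_a)-F(t)\big]\le q_a(h+\delta).
\]
Conditional expectation does not increase variance, so \eqref{var} gives $\Var D\le C/(n\delta^2)=C\epsilon$. Using $R^2\le RD$ and \eqref{goodh},
\begin{align*}
\Var R&\le\Cov(R,D)+\EE R\,(\EE D-\EE R)\\
&\le\tfrac12\Var R+\tfrac12\Var D+C\epsilon .
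\end{align*}
Therefore $\Var R\le C\epsilon$, which completes the proof. \QEDA

\appendix[Equivalence of the variational formulas]

The following lemma uses only that each $\psi_a$ is convex and differentiable on $\R_+$, with $\psi_a(0)=0$ and $0\le2\psi_a'\le\rho_a$. Similar identities are proved in \cite{BMM}.

\begin{lemma}\label{forms}
The set $\Gamma$ is not empty and \eqref{hopf} holds. If $p=2$, then \eqref{infsup} holds.
\end{lemma}

\begin{proof}
For $r,u\ge0$, the definition of $\psi_a^*$ gives
\begin{equation}\label{fenchel}
ru/2-\psi_a^*(u)\le\psi_a(r).
\end{equation}
By convexity, equality holds if $u=2\psi_a'(r)$. Conversely, equality means that $r$ maximizes $r'\mapsto r'u/2-\psi_a(r')$ on $\R_+$, which forces $u\le2\psi_a'(r)$.

We have $\Gamma\subset K$, and the equality case of \eqref{fenchel} gives $\Phi=-\fpot$ on $\Gamma$. To prove \eqref{hopf} it therefore suffices to find a maximizer of $\Phi$ in $\Gamma$. The function $\Phi$ is upper semicontinuous on $K$ and $\Phi(0)=0$, so its maximizers form a non-empty compact set. Among them choose $m$ with the largest sum of coordinates.

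Fix $a$ and let $r=r_a(m)$. As a function of the $a$-th coordinate $u$ alone, $\Phi$ equals $\alpha_a[ru/2-\psi_a^*(u)]$ plus a finite constant. By \eqref{fenchel}, this is maximal at $u=2\psi_a'(r)\in[0,\rho_a]$. Replacing $m_a$ by this value gives another maximizer, so $2\psi_a'(r)\le m_a$ by the choice of $m$. Also $u=m_a$ must give equality in \eqref{fenchel}, so $m_a\le2\psi_a'(r)$. Hence $m\in\Gamma$.

Now let $p=2$. The function $\fpot(m_1,\cdot)$ is concave, with derivative $\frac\lambda2\alpha_1\alpha_2[m_1-2\psi_1'(\lambda\alpha_2m_2)]$. This vanishes when $m\in\Gamma$, and then $\fpot(m)=\sup\fpot(m_1,\cdot)$. This proves ``$\ge$'' in \eqref{infsup}.

Conversely, given $m_1\in[0,\rho_1]$, set $m_2=2\psi_2'(\lambda\alpha_1m_1)$ and $m_1'=2\psi_1'(\lambda\alpha_2m_2)$. Using the equality case of \eqref{fenchel} twice,
\begin{align*}
-\fpot(m_1,m_2)&=\alpha_1\psi_1(\lambda\alpha_2m_2)-\alpha_2\psi_2^*(m_2)\\
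&=\Phi(m_1',m_2)\le\max_K\Phi .
\end{align*}
Together with \eqref{hopf}, this proves ``$\le$'' in \eqref{infsup}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{KB} T.~Kolda and B.~Bader, ``Tensor decompositions and applications,'' \emph{SIAM Review}, vol.~51, 2009.

\bibitem{LKZ} T.~Lesieur, F.~Krzakala, and L.~Zdeborov\'a, ``Constrained low-rank matrix estimation: Phase transitions, approximate message passing and applications,'' arXiv:1701.00858, 2017.

\bibitem{Mio} L.~Miolane, ``Fundamental limits of low-rank matrix estimation: The non-symmetric case,'' arXiv:1702.00473, 2017.

\bibitem{BMM} J.~Barbier, N.~Macris, and L.~Miolane, ``The layered structure of tensor estimation and its mutual information,'' arXiv:1709.10368, 2017.

\bibitem{BM} J.~Barbier and N.~Macris, ``The adaptive interpolation method: A simple scheme to prove replica formulas in Bayesian inference,'' \emph{Probab. Theory Related Fields}, vol.~174, 2019.

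\bibitem{Ree} G.~Reeves, ``Information-theoretic limits for the matrix tensor product,'' \emph{IEEE J. Sel. Areas Inf. Theory}, vol.~1, pp.~777--798, 2020.

\bibitem{EK} A.~El Alaoui and F.~Krzakala, ``Estimation in the spiked Wigner model: A short proof of the replica formula,'' arXiv:1801.01593, 2018.

\bibitem{Mou} J.-C.~Mourrat, ``Hamilton--Jacobi equations for mean-field disordered systems,'' \emph{Ann. H. Lebesgue}, vol.~4, pp.~453--484, 2021.

\bibitem{Chen} H.-B.~Chen, ``Hamilton--Jacobi equations for nonsymmetric matrix inference,'' arXiv:2006.05328, 2020.

\bibitem{CX} H.-B.~Chen and J.~Xia, ``Hamilton--Jacobi equations for inference of matrix tensor products,'' arXiv:2009.01678, 2020.

\bibitem{CMX} H.-B.~Chen, J.-C.~Mourrat, and J.~Xia, ``Statistical inference of finite-rank tensors,'' arXiv:2104.05360, 2021.

\bibitem{DM} T.~Dominguez and J.-C.~Mourrat, \emph{Statistical Mechanics of Mean-Field Disordered Systems: A Hamilton--Jacobi Approach}. EMS Press, 2024.

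\bibitem{RR} R.~Rossetti and G.~Reeves, ``Statistical limits for finite-rank tensor estimation,'' arXiv:2506.06749, 2025.

\bibitem{GSV} D.~Guo, S.~Shamai, and S.~Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.

\bibitem{Lam} M.~Lamarca, ``Linear precoding for mutual information maximization in MIMO systems,'' in \emph{Proc. Int. Symp. Wireless Communication Systems}, 2009.

\bibitem{PP} M.~Payar\'o and D.~Palomar, ``Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, pp.~3613--3628, 2009.

\bibitem{Hopf} E.~Hopf, ``Generalized solutions of non-linear equations of first order,'' \emph{J. Math. Mech.}, vol.~14, pp.~951--973, 1965.

\bibitem{KM} S.~B.~Korada and N.~Macris, ``Exact solution of the gauge symmetric $p$-spin glass model on a complete graph,'' \emph{J. Stat. Phys.}, vol.~136, 2009.

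\bibitem{KXZ} F.~Krzakala, J.~Xu, and L.~Zdeborov\'a, ``Mutual information in rank-one matrix estimation,'' arXiv:1603.08447, 2016.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities}. Oxford University Press, 2013.

\end{thebibliography}
\end{document}
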